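# Exponentially long lifetime of a dissipative time crystal with strong short-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a dissipative time crystal in a driven atom-cavity system survives repulsive short-range interactions of arbitrary strength, provided each atom also relaxes weakly. For $N$ atoms, a single heterodyne record shows period doubled switching in every one of exponentially many drive cycles, with a probability exponentially close to one. The order is stable against all sufficiently weak local perturbations of the atoms and against weak temporal disorder of the pump.

---

A phase of matter is distinguished from a transient by its behaviour at large system size. For time crystals [1], this means a rigid subharmonic response whose lifetime diverges with the number of particles [2]. Dissipation can protect such a response from heating, as was proposed for the modulated open Dicke model [3,4]. Keßler *et al.* observed the resulting dissipative time crystal (DTC) with a condensate in an optical cavity [5]. Their signal lasted for about fifteen cycles, and they traced its decay to atom loss and short-range collisions.

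Collisions raise a question of principle, because they destroy the mean-field solvability on which the Dicke DTC rests. Spin-wave [6] and truncated Wigner [5,7] calculations find both persistent and decaying oscillations, but they are approximate and cover finite times. Even without collisions, simulations show an intricate dependence of the lifetime on $N$ [8]. The rigorous mean-field theorems of Refs. [9,10] concern infinite-range couplings, and error bounds of the form $e^{Ct}/N$ [10] reach only times of order $\ln N$. Time crystals with unlimited lifetime are known for engineered error-correcting dynamics [11]. To our knowledge, no lifetime bound has been proved for a cavity DTC with short-range interactions.

Here, we prove that such a DTC lives for a time exponential in $N$. The interactions may exceed both the atomic frequency and the damping rates by an arbitrary factor. The result concerns the full master equation and the single-shot heterodyne signal, which is the quantity measured in Ref. [5]. Proofs are given in the Supplemental Material.

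We place $N=L^d$ two-level atoms on a periodic cubic lattice in any dimension $d$. Let $\sigma_j$ be the lowering operators, $n_j=\sigma_j^\dagger\sigma_j$, $x_j=\sigma_j+\sigma_j^\dagger$ and $X=\sum_jx_j$. In the Dicke description of the experiment, the sign of $X$ distinguishes the two density waves. The dynamics is

$$
\dot\rho=-i[H,\rho]+2\kappa\,\mathcal D[a]\rho+\gamma\sum_j\mathcal D[\sigma_j]\rho,\tag{1}
$$

$$
H=\omega a^\dagger a+\omega_0\sum_jn_j+\frac{g(t)}{\sqrt N}(a+a^\dagger)X+\sum_{i<j}\big[J_{i-j}(1-P_{ij})+V_{i-j}n_in_j\big].\tag{2}
$$

Here $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$, and $P_{ij}$ exchanges two atoms. The couplings $J_r=J_{-r}$ and $V_r=V_{-r}$ have finite range. The excitations are hard-core bosons with hopping $J_r$ and interaction $V_r-2J_r$, and we call the case $J_r,V_r\ge0$ repulsive. The pump intensity is modulated sinusoidally, $g(t)=g_0\sqrt{1+f\cos\omega_Dt}$, with period $T=2\pi/\omega_D$. Times are measured in units of $1/\omega_0$.

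The cavity output is detected by heterodyning. We denote by $z(t)$ the current after a low-pass filter of bandwidth $B$, normalised so that it estimates $a/\sqrt N$.

At small amplitude, the cavity field $\alpha=\langle a\rangle/\sqrt N$ and the atomic coherence $s=\langle\sigma_j\rangle$ obey

$$
\dot\alpha=-(i\omega+\kappa)\alpha-2ig\,\mathrm{Re}\,s,\qquad \dot s=-(i\omega_0+\gamma/2)s-2ig\,\mathrm{Re}\,\alpha .\tag{3}
$$

For $0<4g_0^2<\omega\omega_0$, the undamped, unmodulated system has polariton frequencies $\Omega<\Omega_+$. They are the positive roots of $(\omega^2-\Omega^2)(\omega_0^2-\Omega^2)=4\omega\omega_0g_0^2$. Driving near $2\Omega$ causes a parametric instability [3,5,12]. The question is whether this instability saturates in a lasting ordered state.

We test rigidity with *perturbations of size $\nu$*. These may change the local atomic Hamiltonians and jump operators by up to $\nu$ in norm, and add new ones of that size and of a fixed finite range. They may depend arbitrarily on position and time, and need not respect any symmetry. They may also shift $\omega$ and $\kappa$ by up to $\nu$, and add to $g(t)$ any signal bounded by $\nu$.

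**Theorem 1.** *Fix $0<4g_0^2<\omega\omega_0$ with $\Omega_+/\Omega$ not an integer, any repulsive interaction, and any ratio $\kappa/\gamma>0$. For every sufficiently small $\gamma>0$ there are a frequency $\omega_D$ near $2\Omega$ and a threshold $f_c$ at which Eq. (3) has a solution $v_c=(\alpha_c,s_c)$ with*

$$
v_c(t+T)=-v_c(t),\qquad \alpha_c(t)\ne0 .
$$

*For every sufficiently small $\delta>0$ there are a modulation strength $f=f_c+O(\delta^2)$, an amplitude $\alpha_0$, and positive constants $B,\nu,c,N_0$ with the following property.*

*Start with the atoms in their ground state and the cavity in the coherent state $|\pm\sqrt N\alpha_0\rangle$. For all $N\ge N_0$, all perturbations of size $\nu$, and all $t\ge\tau\equiv\ln^2\delta$,*

$$
\Pr\Big[\,|z(u)\mp\delta\,\alpha_c(u)|\le\delta^{5/4}\ \text{ for all }u\in[\tau,t]\Big]\ \ge\ 1-(1+t)e^{-cN}.\tag{4}
$$

*With the same bound on the probability, a measurement of $X/N$ at time $t$ agrees with $\pm2\delta\,\mathrm{Re}\,s_c(t)$ to within $\delta^{5/4}$.*

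The amplitude $\delta$ and the tolerance $\nu$ do not depend on $N$. The optical phase therefore advances by approximately $\pi$ in each cycle, without a single slip, for a time $e^{cN/2}$, except with a probability of at most $2e^{-cN/2}$. The two signs are the two states related by the broken time translation. Averaging over records reproduces Eq. (1), so the statement about $X$ also holds for the unmonitored system.

The mechanism can be read off from the response of the atoms to a weak classical field, that is, to a term $h(t)X$ in their Hamiltonian. To third order in $h$, and to all orders in the interaction, $\langle X\rangle/N=2\,\mathrm{Re}\,s$ with

$$
\begin{aligned}
i\dot s&=(\omega_0-i\gamma/2)s+h+Q[h],\\
Q[h]&=-2h|s_1|^2+s_1^*\big(\bar Vs_1^2+\langle V,q\rangle\big),\\
i\dot s_1&=(\omega_0-i\gamma/2)s_1+h,\\
i\dot q&=(2\omega_0-i\gamma+H_2)q+Vs_1^2 .
\end{aligned}\tag{5}
$$

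Here $\bar V=\sum_rV_r$, and $V=(V_r)$ and $q$ are vectors in $\ell^2(\mathbb Z^d\setminus\{0\})$. The relative motion of two excitations is governed by the bounded self-adjoint operator

$$
(H_2q)_r=V_rq_r+2\sum_{r'\ne-r}J_{r'}(q_r-q_{r+r'}).\tag{6}
$$

Expressing a cubic response through two-particle scattering is familiar from exciton theory [13]. We need it with an error bound that is uniform in $N$ and in the initial state.

Write Eq. (3) as $\dot v=M_f(t)v$ on $\mathbb C^2\simeq\mathbb R^4$. At a period doubling threshold, let $\tilde v$ be the antiperiodic solution of the adjoint equation with $\tilde v\cdot v_c=1$. With $h_c=2g\,\mathrm{Re}\,\alpha_c$ and an overline for the average over one period, define

$$
\chi=\overline{\tilde v\cdot(\partial_fM_f)v_c},\qquad b=\overline{\tilde v\cdot(0,-iQ[h_c])}.\tag{7}
$$

**Theorem 2.** *Let $\kappa,\gamma>0$ be arbitrary, and let $J_r,V_r$ have any sign. Suppose that at $f_c\in(0,1)$, Eq. (3) has a simple Floquet multiplier $-1$, with all others inside the unit circle. Suppose also that $\tilde v(0)$ has a nonzero cavity component, $\chi\neq0$ and $b<0$. Then the two probability bounds of Theorem 1 hold for small $\delta$, with $f=f_c-b\delta^2/\chi$.*

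The many-body question is thus reduced to the sign of a two-body quantity. For repulsive interactions, the lower polariton acquires a Kerr shift whose sign does not depend on their strength. Driving slightly below $2\Omega$ then gives $b<0$, and Theorem 1 follows.

Next, we turn to fluctuations. Because the atoms relax, their polarisation depends only on the recent history of the cavity field. We show that the record $z(t)$ solves the resulting classical self-consistency equation up to a small error. The probability of a larger error is exponentially small in $N$ in each time window. Since the record is a classical variable, these probabilities can be added over exponentially many windows. The estimate adapts the exponential martingales of small-noise theory [14] to a lattice of interacting quantum spins, and it makes no factorisation assumption on the atoms.

Finally, we state the limits of the result.

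- It is a theorem about the lattice model (1)–(2), close to threshold and with a seeded initial state. We have not evaluated $b$ at the parameters of Ref. [5], and the proof does not give practical values of $c$, $\nu$ or $N_0$.
- Single-atom relaxation, which is absent from the model of Ref. [6], is essential to the proof. Loss of atoms without replacement is not covered.
- Interactions that change the number of excitations, such as the $x_ix_j$ coupling of Ref. [6], are covered only when they are weak.

In conclusion, mean-field solvability is not required for a cavity DTC. With weak single-atom relaxation, period doubling persists for exponentially long times under repulsive short-range interactions of any strength, in an open set of parameters and in every dimension.

---

# Supplemental Material

## I. Theoretical model and locality

The normalised heterodyne current $dY$, the filtered record and the conditional state obey [15]

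$$
dY=\frac{\langle a\rangle}{\sqrt N}dt+\frac{dW}{\sqrt{2\kappa N}},\qquad dz=B(dY-z\,dt),
$$

$$
d\rho=\dot\rho\,dt+\sqrt{2\kappa}\,\big[(a-\langle a\rangle)\rho\,dW^*+\mathrm{h.c.}\big].
$$

Here $\dot\rho$ is the right side of the possibly perturbed Eq. (1), $dW\,dW^*=dt$ and $dW^2=0$. The filter starts at the initial cavity amplitude, which we call $\alpha_0$ for either sign.

Perturbations are piecewise continuous in time and contain a bounded number of terms per site. Random perturbations that are independent of $W$ are included by conditioning on them. A small change of $\omega_D$ is equivalent to a perturbation after rescaling time. Constants $C$ may change from line to line. They never depend on $N$, on the time, or on the choice of perturbation.

For $t<0$ we let only the unperturbed atomic generator act. We set $g=0$ there and freeze the cavity and the filter. The initial state is stationary under this evolution, so time windows may extend to negative times.

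Let $\mathcal L^h_u$ be the Heisenberg generator of the atoms in a classical field $h$. Let $U_{u,t}$ be its propagator, with $\partial_uU_{u,t}=-\mathcal L_u^hU_{u,t}$ and $U_{t,t}=\mathrm{id}$. We use two consequences of the finite range.

**Light cone.** The Lieb–Robinson bound for time-dependent Lindbladians [16] states the following. Let a superoperator $\mathcal M$ act on a set $Z$ of bounded diameter and annihilate the identity. For $|h|\le1$,

$$
\|\mathcal M\,U_{u,t}x_j\|\le C\|\mathcal M\|_{\rm cb}\,e^{v_0(t-u)-\mathrm{dist}(Z,j)/r_0},\tag{S1}
$$

with constants $v_0,r_0$. The bound remains valid if terms of the generator are deleted. Duhamel's formula then gives two estimates.

- **(a)** Keeping only the terms inside the ball of radius $\ell$ around $j$ changes $U_{u,t}x_j$ by at most $C\ell^de^{v_0(t-u)-\ell/r_0}$.
- **(b)** Changing $h$, or each local generator, by at most $\eta$ changes $U_{u,t}x_j$ by at most $C_{t-u}\,\eta$.

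**Exponentials of extensive operators.** Let $G(u)=\sum_jG_j(u)$. Each $G_j$ is Hermitian and acts within distance $\ell$ of $j$, and $G_j$ and $\dot G_j$ are uniformly bounded.

After $n$ commutators of $G$ with a local operator $O$, each term acts on at most $C_\ell(n+1)$ sites. Hence $\|\mathrm{ad}_G^nO\|\le C_\ell^nn!\,\|O\|$, as in Ref. [17]. The operator $e^{-\lambda G/2}Oe^{\lambda G/2}$ is therefore analytic and bounded on a disc in $\lambda$ that does not depend on $N$. For small $\lambda$ and any real $h$,

$$
\begin{aligned}
e^{-\lambda G/2}Xe^{\lambda G/2}&=X+O(\lambda N),\\
e^{-\lambda G/2}\big[(\partial_u+\mathcal L_u^h)e^{\lambda G}\big]e^{-\lambda G/2}&=\lambda(\partial_u+\mathcal L_u^h)G+O\big(\lambda^2N(1+|h|)\big).
\end{aligned}\tag{S2}
$$

To obtain the second line, note that each local term of $\mathcal L^h_u$ yields products of conjugated local operators, which we expand to first order. The time derivative yields $\lambda\int_{-1/2}^{1/2}e^{\lambda yG}\dot Ge^{-\lambda yG}dy$.

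## II. Response of the interacting atoms

**Lemma 1.** *Let $\gamma>0$, $\tau=\ln^2\delta$ and $|h|\le C\delta$, with $h=0$ for $t<0$. Let $s$ solve Eq. (5) with zero initial data. Choose $\delta$ small, and then $\nu$ small and $N$ large. For atoms driven by $h$ from any state at time $t-\tau$,*

$$
\big|\langle X(t)\rangle/N-2\,\mathrm{Re}\,s(t)\big|\le\delta^{7/2}.\tag{S3}
$$

*Proof.* We call a term negligible if it is smaller than every power of $\delta$. By (b), it suffices to treat $\nu=0$ with an error $o(\delta^{7/2})$.

Fix a site $j$ and take $\ell=\lceil|\ln\delta|^3\rceil$. By (a), $\langle x_j(t)\rangle$ is determined by the ball of radius $\ell$, up to a negligible error. Using (a) once more, we replace the system by a torus of side $3\ell$, with $N_s=(3\ell)^d$ sites. Its initial state is chosen to have the same marginal on the ball.

On this torus we expand the evolution in $h$. The propagators contract the trace norm, so the Dyson remainder after third order is at most $(CN_s\delta\tau)^4=o(\delta^{7/2})$.

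Without the field, $\langle\sum_jn_j\rangle$ decays exactly as $e^{-\gamma u}$, because the interaction conserves it. After a time $u$, every state is therefore within $2\sqrt{N_s}e^{-\gamma u/2}$ of the ground state in trace norm. Traceless Hermitian operators are contracted by the same factor.

Apply a Dyson term of order at most three to the difference between the initial state and the ground state. All intermediate operators are traceless, and one of the at most four field-free intervals has length at least $\tau/4$. The result is negligible. We may thus start from the ground state $|0\rangle$.

The state is then translation invariant. The exchange term commutes with $\sum_j\sigma_j$, so that exactly

$$
i\partial_t\langle\sigma_0\rangle=(\omega_0-i\gamma/2)\langle\sigma_0\rangle+h\big(1-2\langle n_0\rangle\big)+\sum_rV_r\langle n_r\sigma_0\rangle .\tag{S4}
$$

Consider the block of $\rho$ between $n$ and $n'$ excitations. It is of order $h^{n+n'}$, while quantum jumps and the lowering part of $hX$ feed it only at order $h^{n+n'+2}$. At leading order it therefore equals $|\psi_n\rangle\langle\psi_{n'}|$. The vectors $\psi_n$ evolve without jumps, with the source $h\sum_j\sigma_j^\dagger\psi_{n-1}$ and with $\psi_0=|0\rangle$. Explicitly,

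$$
\psi_1=s_1\sum_j\sigma_j^\dagger|0\rangle,\qquad \psi_2=\sum_{i<j}p_{i-j}\sigma_i^\dagger\sigma_j^\dagger|0\rangle,\qquad i\dot p=(2\omega_0-i\gamma+H_2)p+2hs_1 .
$$

At leading order, $\langle n_0\rangle=|s_1|^2$ and $\langle n_r\sigma_0\rangle=s_1^*p_r$. Even orders of $\langle\sigma_0\rangle$ vanish by parity. Now put $p_r=s_1^2+q_r$. The hopping part of $H_2$ annihilates constants, so Eq. (S4) becomes Eq. (5) on the small torus.

Two changes remain. First, moving the initial time from $t-\tau$ to the remote past has a negligible effect, since all kernels in Eq. (5) decay exponentially at a rate proportional to $\gamma$. Second, the torus enters only through $\langle V,e^{-iH_2u}V\rangle$. Its Taylor coefficients agree with those of the infinite lattice up to an order $n\ge\ell/C$. For $u\le\tau$ the difference is at most $C(C\tau)^n/n!$, which is negligible.

Averaging over $j$ proves the lemma. ∎

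## III. Fluctuations of the heterodyne record

Fix $\tau>0$ and $|\alpha_0|<R\le1$, and let $\bar g=\sup|g|$. Let $t_R$ be the first time at which $|z|=R$. Define $m[h](t)$ as the exact value of $\langle X(t)\rangle/N$ for atoms that start in the ground state at time $t-\tau$ and are driven by $h$.

The record defines a field $h=2g\,\mathrm{Re}\,z$ and a classical amplitude $\zeta$ through

$$
\dot\zeta=-(i\omega+\kappa)\zeta-ig\,m[h],\qquad\zeta(0)=\alpha_0 .\tag{S5}
$$

**Lemma 2.** *Assume that, for all large $N$, all $t$ and all fields bounded by $2\bar gR\le1$, changing the atomic state at time $t-\tau$ changes $\langle X(t)\rangle/N$ by at most $\varepsilon>0$. Assume that $\varepsilon_1\equiv(2+\bar g/\kappa)(\varepsilon+e^{-\kappa\tau})\le1$. Then there are $B,c,N_0$ such that for $N\ge N_0$, with probability at least $1-(1+t)e^{-cN}$,*

$$
|z(u)-\zeta(u)|\le6\varepsilon_1\quad\text{for all }u\le\min(t,t_R).\tag{S6}
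$$

*With the same bound on the probability, either $t_R\le t$ or a measurement of $X/N$ at time $t$ lies within $3\varepsilon$ of $m[h](t)$.*

*Proof.* We first derive a differential inequality and then use it three times.

**The generator.** Let $w(\alpha,z)$ be a function whose values are atomic operators. Define its anti-normally ordered quantisation by

$$
\mathrm{Op}(w)=\frac N\pi\int d^2\alpha\,|\sqrt N\alpha\rangle\langle\sqrt N\alpha|\otimes w(\alpha,z).
$$

This map preserves positivity and the identity. We write $\mathbb E[w]$ for the average of $\mathrm{Tr}\,\rho\,\mathrm{Op}(w)$ over records.

With $\hat\alpha=a/\sqrt N$, we have

$$
\hat\alpha\,\mathrm{Op}(w)=\mathrm{Op}(\alpha w),\qquad\hat\alpha^\dagger\mathrm{Op}(w)=\mathrm{Op}(\alpha^*w-N^{-1}\partial_\alpha w),
$$

together with the adjoint relations. Itô's rule shows that the drift of $\mathrm{Tr}\,\rho\,\mathrm{Op}(w)$ is $\mathrm{Tr}\,\rho\,\mathrm{Op}(\partial_uw+\mathcal Kw)$, where

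$$
\begin{aligned}
\mathcal Kw={}&\mathcal L_u^{\,2g\,\mathrm{Re}\,\alpha}w-\frac{ig}N\big(X\,\partial_\alpha w-\partial_{\alpha^*}w\,X\big)\\
&+\big[-(i\omega+\kappa)\alpha\,\partial_\alpha+B(\alpha-z)\partial_z+\mathrm{c.c.}\big]w+\frac1N D\bar Dw .
\end{aligned}\tag{S7}
$$

Here $D=\sqrt{2\kappa}\,\partial_\alpha-B\,\partial_z/\sqrt{2\kappa}$, and $\bar D$ is its complex conjugate.

Put $\varphi=\alpha-z$. We use the test functions

$$
w=\exp\big\{\lambda N\big(|\varphi|^2+2\,\mathrm{Re}\,k^*\alpha\big)\big\}\,e^{\lambda G},\tag{S8}
$$

where $k(u)$ is complex with $|k|\le1$, $G(u)$ is as in Sec. I, and $\lambda>0$ is small.

These functions are unbounded but integrable. At fixed $N$, the master equation changes $\langle e^{ya^\dagger a}\rangle$ at a rate bounded above by a constant times itself, for every $y>0$. The reason is that damping contributes a negative term linear in $a^\dagger a$, while the coupling grows only as its square root. All exponential moments of the photon number thus remain finite. They dominate $\mathrm{Op}(w)$ and its derivatives as long as $|z|\le R$, which justifies the stopped Itô formula used below.

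Insert Eq. (S8) into Eq. (S7) and use Eq. (S2). For $|z|\le R$ and $h=2g\,\mathrm{Re}\,z$ we obtain

$$
\frac{w^{-1/2}[(\partial_u+\mathcal K)w]w^{-1/2}}{\lambda N}=\frac{(\partial_u+\mathcal L_u^h)G-2g\,(\mathrm{Im}\,k)X}N+2\,\mathrm{Re}\big[(\dot k^*-(i\omega+\kappa)k^*)\alpha\big]+\mathcal R,\tag{S9}
$$

with the remainder

$$
\begin{aligned}
\mathcal R={}&-2B|\varphi|^2+2g\,(\mathrm{Re}\,\varphi)\frac{i[X,G]}N-2g\,(\mathrm{Im}\,\varphi)\frac XN-2\,\mathrm{Re}\big[(i\omega+\kappa)\alpha\varphi^*\big]\\
&+O\big(C_B[\lambda(1+|\varphi|^2)+N^{-1}]\big).
\end{aligned}
$$

The second, third and fourth terms are bounded by $C(|\varphi|+|\varphi|^2)$, with $C$ independent of $B$. Given any $\eta_1>0$, we can therefore choose $B\ge1$ large, then $\lambda$ small, and then $N$ large, so that

$$
\mathcal R\le\eta_1-B|\varphi|^2 .\tag{S10}
$$

We require this for both $\lambda$ and $2\lambda$. At negative times only the atomic part of Eq. (S9) is present, with an error of at most $\eta_1$.

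**Step 1: the record tracks the cavity.** Take $k=G=0$. By treating $|\varphi|^2\ge2\eta_1$ and $|\varphi|^2<2\eta_1$ separately, Eq. (S10) gives

$$
\mathcal Kw\le-\lambda N\eta_1w+2\lambda N\eta_1e^{2\lambda N\eta_1}.
$$

Initially $\mathbb E[w]=(1-\lambda)^{-1}$. Discarding records at time $t_R$ can only lower $\mathbb E[w]$. Applying Gronwall's inequality with $2\lambda$ in place of $\lambda$, we find for all $u$

$$
\mathbb E\big[e^{2\lambda N|\varphi|^2};\,t_R>u\big]\le2e^{4\lambda N\eta_1}.\tag{S11}
$$

**Step 2: the record varies slowly.** Introduce grid times $t_n=n\theta$. Take $G=0$ and a constant $k$, and multiply $w$ by $\exp[-2\lambda N\,\mathrm{Re}\,k^*z(t_n)]$. The right side of Eq. (S9) is then bounded by a constant $C$ that does not depend on $B$. We use the elementary bounds

$$
-|k|^2\le|\varphi|^2+2\,\mathrm{Re}\,k^*\varphi\le2|\varphi|^2+|k|^2.\tag{S12}
$$

Let $0<\eta\le1$. Stop the process when $|z-z(t_n)|$ reaches $\eta$, or at $t_{n+1}$, or at $t_R$, whichever comes first. In the first case, one of the four values $k=i^j\eta/4$ gives $2\,\mathrm{Re}\,k^*[z-z(t_n)]\ge\eta^2/\sqrt8$.

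By Eqs. (S11) and (S12) and Markov's inequality, the first case has a probability of at most

$$
8\exp\big\{-\lambda N\big(\eta^2/\sqrt8-\eta^2/8-4\eta_1-C\theta\big)\big\}\le8e^{-\lambda N\eta^2/10},\tag{S13}
$$

provided $4\eta_1+C\theta\le\eta^2/8$.

Fix a finite $\eta$-net of the disc of radius $R$. Outside the events in Eq. (S13), the record on a window $[t-2\tau,t]$ with $t<t_R$ stays within $2\eta$ of some reference path $\bar z$. This path is constant on the grid intervals and takes values in the net. The number of such paths does not depend on $N$.

**Step 3: the record is self-consistent.** Fix a reference path $\bar z$ and put $\bar h=2g\,\mathrm{Re}\,\bar z$. Let $\mathcal E$ be the event that $t_R>t$ and $|z-\bar z|\le2\eta$ throughout the window.

Let $U^{(j)}$ be the propagator in the field $\bar h$, restricted to the ball of radius $\ell$ around $j$. For $|k_0|=\varepsilon_1$, choose

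$$
k^*(u)=k_0^*e^{-(i\omega+\kappa)(t-u)},\qquad G_j(u)=-\int_u^t2g(u')\,\mathrm{Im}\,k(u')\;U^{(j)}_{u,u'}x_j\,du',
$$

with $k$ held constant for $u<0$.

This choice of $k$ cancels the second term on the right of Eq. (S9). The choice of $G$ cancels the first term, up to two errors:

- The generator terms that cross the boundary of each ball contribute at most $\eta_\ell$, where $\eta_\ell\to0$ as $\ell\to\infty$ by Eq. (S1).
- The difference $h-\bar h$ contributes at most $C_\ell\eta$ while the record stays near $\bar z$.

We discard a record as soon as it leaves this neighbourhood or reaches $|z|=R$. Then $\mathbb E[w]$ grows over the window by a factor of at most $\exp[2\tau\lambda N(\eta_\ell+C_\ell\eta+\eta_1)]$.

It remains to bound $w$ at the two ends of the window. Define the number

$$
\bar\zeta=\alpha_0e^{-(i\omega+\kappa)t}-i\int_{t-\tau}^te^{-(i\omega+\kappa)(t-u)}g(u)\,m[\bar h](u)\,du .
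$$

For $u\ge t-\tau$, the hypothesis holds for every initial state. It therefore gives the operator bound

$$
\big\|U_{t-2\tau,u}X/N-m[\bar h](u)\big\|\le\varepsilon .
$$

For earlier $u$ we use $\|X\|=N$ and the decay of $k$. Together with (a), this yields

$$
2\,\mathrm{Re}\big[k^*z\big](t-2\tau)+\frac{G(t-2\tau)}N\le2\,\mathrm{Re}\,k_0^*\bar\zeta+2\varepsilon_1^2+\eta_\ell ,
$$

after enlarging $\eta_\ell$. Here the $\alpha_0$ term of $\bar\zeta$ is matched exactly if $t\le2\tau$. If $t>2\tau$, the mismatch is at most $4\varepsilon_1e^{-2\kappa\tau}$, which is included in $2\varepsilon_1^2$.

At the final time $G=0$, and Eq. (S12) gives $w\ge\exp\{\lambda N[2\,\mathrm{Re}\,k_0^*z(t)-\varepsilon_1^2]\}$. At the initial time we use the upper bound in Eq. (S12) and Eq. (S11). Altogether,

$$
\mathbb E\big[e^{2\lambda N\,\mathrm{Re}\,k_0^*[z(t)-\bar\zeta]};\,\mathcal E\big]\le2e^{\lambda N(4\varepsilon_1^2+\eta_2)},\qquad\eta_2=(1+2\tau)\eta_\ell+2\tau C_\ell\eta+(4+2\tau)\eta_1 .
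$$

If $|z(t)-\bar\zeta|\ge4\varepsilon_1$, then one of the values $k_0=i^j\varepsilon_1$ makes the exponent on the left at least $4\sqrt2\,\lambda N\varepsilon_1^2$. For $\eta_2\le\varepsilon_1^2/2$ we conclude that

$$
\Pr\big[\mathcal E,\ |z(t)-\bar\zeta|\ge4\varepsilon_1\big]\le8e^{-\lambda N\varepsilon_1^2}.\tag{S14}
$$

To treat a measurement of $X$, repeat this step with $k=0$ and $G_j(u)=\pm U^{(j)}_{u,t}x_j$. At the final time $\mathrm{Op}(w)\ge e^{\pm\lambda X}$. At the initial time $G/N\le\pm m[\bar h](t)+\varepsilon+\eta_\ell$. For $\eta_2\le\varepsilon/2$ this gives

$$
\Pr\big[\mathcal E,\ |X/N-m[\bar h](t)|\ge2\varepsilon\big]\le4e^{-\lambda N\varepsilon/2}.\tag{S15}
$$

**Conclusion of the proof.** Choose the constants in the order $\ell$; $\eta$; $\eta_1$ and $\theta$; $B$; $\lambda$; $N_0$. All the conditions above can then be met.

On $\mathcal E$, estimate (b) gives $|m[\bar h]-m[h]|\le C_\tau\eta$ on $[t-\tau,t]$, and hence $|\bar\zeta-\zeta(t)|\le\varepsilon_1+C_\tau\eta$. Between grid times, $z-\zeta$ changes by at most $\eta+C\theta$. We take $\eta$ and $\theta$ small enough that these corrections add up to less than $\varepsilon_1$, and that $C_\tau\eta\le\varepsilon$.

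Now sum Eqs. (S13) and (S14) over the grid times and the reference paths, and Eq. (S15) over the paths. The prefactor is at most $C(1+t)$. Its constant is absorbed by decreasing $c$ and increasing $N_0$. ∎

## IV. Stability of the subharmonic response

In this section we prove Theorem 2. Put $R=K\delta$, where $K$ is fixed below, and let $\tau=\ln^2\delta$. By Lemma 1, the hypothesis of Lemma 2 holds with $\varepsilon=2\delta^{7/2}$, so that $\varepsilon_1=O(\delta^{7/2})$. We work on the event (S6), and the rest of the argument is deterministic.

Let $s$ solve Eq. (5) with $h=2g\,\mathrm{Re}\,z$, and put $v=(\zeta,s)$. Take $\nu\le\delta^3$, and small enough for Lemma 1. Up to time $t_R$ we have $|v|\le C_K\delta$. Equations (S3), (S5) and (S6) then give

$$
\dot v=M_{f_c}v+(f-f_c)(\partial_fM_f)v+(0,-iQ[h])+O(\delta^{7/2}).\tag{S16}
$$

Decompose $v=\xi v_c+v_\perp$ with $\xi=\tilde v\cdot v$. The cavity component of $\tilde v(0)$ is nonzero, so we can choose $\alpha_0$ proportional to $\delta$ such that $\xi(0)=\delta$.

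All terms after the first in Eq. (S16) are $O(\delta^3)$, and the remaining Floquet multipliers lie inside the unit circle. Therefore

$$
|\dot\xi|\le C_K\delta^3,\qquad|v_\perp(t)|\le C\delta e^{-\mu t}+C_K\delta^3,\tag{S17}
$$

where $\mu>0$ and $C$ do not depend on $K$. In particular, $\xi=\delta+O(\delta^3\tau)$ for $t\le\tau+T$.

For fields of size $O(\delta)$, the damping in Eq. (5) implies

$$
|Q[h](t)-Q[h'](t)|\le C\delta^2\sup_{u\le t}e^{-\gamma(t-u)/8}|h(u)-h'(u)| .
$$

Apply this with $h'=\xi(t)h_c$ and use Eq. (S17). For $t\ge\tau$ we find $Q[h](t)=\xi(t)^3Q[h_c](t)+O(\delta^5)$.

We now project Eq. (S16) on $\tilde v$ and integrate over one period. With $\chi(f-f_c)=|b|\delta^2$, the result is

$$
\xi(t+T)-\xi(t)=T|b|\,\xi(t)\,[\delta^2-\xi(t)^2]+O(\delta^{7/2}),\qquad t\ge\tau .\tag{S18}
$$

Suppose that $\frac12\delta^{4/3}\le|\xi-\delta|\le\delta^{4/3}$. Then the first term points towards $\delta$. It is at least of order $\delta^{10/3}$, so it dominates the error. Each step is only $O(\delta^3)$. By induction, $|\xi-\delta|\le\delta^{4/3}$ at the times $\tau+nT$. Between these times $\xi$ changes by $O(\delta^3)$.

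It follows that $|z|\le C_1\delta$ at all times up to $\min(t,t_R)$. For small $\delta$, the constant $C_1$ does not depend on $K$. Choosing $K=C_1+1$ shows that $t_R>t$.

For $u\in[\tau,t]$ we have shown that $v(u)=\delta v_c(u)+O(\delta^{4/3})$. Together with Eq. (S6), this proves Eq. (4). The statement about $X$ follows from the last part of Lemma 2 and Eq. (S3), after decreasing $c$. The argument for $\xi(0)=-\delta$ is identical. ∎

## V. Resonance of the lower polariton

In this section we verify the hypotheses of Theorem 2 for repulsive interactions, which proves Theorem 1.

**Threshold.** At $f=\kappa=\gamma=0$, the lower polariton solutions of Eq. (3) are

$$
\alpha=A\alpha_+e^{-i\Omega t}+A^*\alpha_-e^{i\Omega t},\qquad s=As_+e^{-i\Omega t}+A^*s_-e^{i\Omega t}.\tag{S19}
$$

The coefficients are real and satisfy

$$
\alpha_\pm=\frac{g_0x_s}{\pm\Omega-\omega},\qquad s_\pm=\frac{g_0x_a}{\pm\Omega-\omega_0},
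$$

where $x_a=\alpha_++\alpha_-$ and $x_s=s_++s_-$. Since $\Omega<\min(\omega,\omega_0)$, we have $x_ax_s<0$. We also have $|\alpha_+|>|\alpha_-|$ and $|s_+|>|s_-|$.

Normalise the coefficients so that $\alpha_+^2-\alpha_-^2+s_+^2-s_-^2=1$. The amplitude of this mode in a general vector $(\alpha,s)$ is then

$$
A=e^{i\omega_Dt/2}\big(\alpha_+\alpha-\alpha_-\alpha^*+s_+s-s_-s^*\big),\tag{S20}
$$

in the frame rotating at $\omega_D/2$.

We scale the small parameters together:

$$
\kappa=f\kappa',\qquad\gamma=f\gamma',\qquad\Omega-\omega_D/2=f\Delta .
$$

At $f=0$, the one-period map equals $-1$ on the plane of the lower polariton. Its other two multipliers are $e^{\pm i\pi\Omega_+/\Omega}$, and they are not real. The two invariant planes therefore depend smoothly on $f$ and $\Delta$.

Insert the damping, the detuning and $g-g_0=\frac12g_0f\cos\omega_Dt+O(f^2)$ into Eq. (S20), and integrate over one period. On the lower plane, the one-period map is $-[1+fT\Lambda+O(f^2)]$, where

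$$
\Lambda A=-(\Gamma+i\Delta)A+iFA^*,
$$

$$
\Gamma=\kappa'(\alpha_+^2-\alpha_-^2)+\frac{\gamma'}2(s_+^2-s_-^2),\qquad F=\frac{g_0|x_ax_s|}2 .
$$

The eigenvalues of $\Lambda$ are $-\Gamma\pm\sqrt{F^2-\Delta^2}$.

Choose $\kappa',\gamma'>0$ in the prescribed ratio and small enough that $\Gamma<F$. Put $\Delta_0=\sqrt{F^2-\Gamma^2}>0$. By the implicit function theorem, for every small $f$ there is a $\Delta=\Delta_0+O(f)$ at which one multiplier equals $-1$ exactly. This defines $f_c=\gamma/\gamma'$ and $\omega_D$ for every small $\gamma$.

The second multiplier on the lower plane has modulus $1-2fT\Gamma+O(f^2)$. For the upper polariton, the modulation averages to zero at first order. The damping rate is the analogous positive combination of $\kappa'$ and $\gamma'$. Hence the remaining multipliers also lie inside the unit circle.

Let $A_c$ and $\tilde A$ be the right and left null vectors of $\Lambda$ at $\Delta_0$, with $|A_c|=1$ and $\mathrm{Re}\,\tilde A^*A_c=1$. The eigenvalues of $\Lambda$ are distinct. Up to errors $O(f)$ that are uniform in time, $v_c$ is therefore given by Eq. (S19) with $A=A_c$ and with $\omega_D/2$ in the exponents. Likewise, $\tilde v$ is the functional $\mathrm{Re}\,\tilde A^*A$ built from Eq. (S20).

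Since $|\alpha_+|>|\alpha_-|$, the function $\alpha_c$ never vanishes, and $\tilde v(0)$ has a nonzero cavity component. From now on we let $f_c\to0$. First-order perturbation theory for $\Lambda$ gives

$$
\chi\to F\,\partial_F\sqrt{F^2-\Delta_0^2}=F^2/\Gamma>0 .
$$

**Nonlinearity.** For the field $h_c$ we have $s_1=s_c$. Write $\tilde v\cdot(0,y)=\mathrm{Re}\,\tilde s^*y$. For a $T$-periodic function, let a subscript $E\in\omega_D\mathbb Z$ denote the coefficient of $e^{-iEt}$. Equations (5) and (7) give

$$
b=\mathrm{Im}\Big[-2\,\overline{h_c|s_c|^2\tilde s^*}+\sum_E\mathcal S(E)\,(\tilde ss_c)_E^*\,(s_c^2)_E\Big],
$$

$$
\mathcal S(E)=\bar V-\big\langle V,(2\omega_0-E-i\gamma+H_2)^{-1}V\big\rangle .
$$

The harmonics with $|E|\ge2\omega_D$ may lie in the two-particle continuum. For them we use only $|\mathcal S|\le\bar V+\|V\|^2/\gamma=O(1/f_c)$. Both sequences of Fourier coefficients are $O(f_c)$ in $\ell^2$ on these harmonics. Their total contribution to $b$ is therefore $O(f_c)$.

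The remaining harmonics tend to $E=0,\pm2\Omega$, all of which lie below $2\omega_0$. For $J_r\ge0$, the hopping part of $H_2$ is a nonnegative graph Laplacian. Hence $H_2\ge\mathrm{diag}(V_r)\ge0$, and $\mathcal S$ has a finite limit at these energies as $\gamma\to0$.

In this limit, the equation for $s_1$ gives $(-2h_cs_c)_E=(2\omega_0-E)(s_c^2)_E$. Thus $Q$ is obtained by multiplying each harmonic of $s_c^2$ by

$$
\mathcal T(E)=2\omega_0-E+\bar V-\big\langle V,(2\omega_0-E+H_2)^{-1}V\big\rangle
$$

and then multiplying the sum by $s_c^*$.

Operator monotonicity of the inverse gives, for $E<2\omega_0$,

$$
\big\langle V,(2\omega_0-E+H_2)^{-1}V\big\rangle\le\sum_r\frac{V_r^2}{2\omega_0-E+V_r}\le\bar V .
$$

Therefore $\mathcal T(E)\ge2\omega_0-E>0$ for every interaction strength.

By Eq. (S20), the force $-iQ$ adds $-ie^{i\Omega t}(s_+Q+s_-Q^*)$ to $\dot A$. Inserting Eq. (S19), its period average is $-i\beta|A|^2A$, where

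$$
\beta=s_+^4\,\mathcal T(2\Omega)+4s_+^2s_-^2\,\mathcal T(0)+s_-^4\,\mathcal T(-2\Omega)\ \ge\ 2(\omega_0-\Omega)s_+^4>0 .
$$

On $A_c$, this term has the form of a shift of $\Delta$ by $\beta$. Consequently,

$$
b\to\beta\,\partial_\Delta\sqrt{F^2-\Delta^2}\,\Big|_{\Delta_0}=-\frac{\beta\Delta_0}\Gamma<0 .
$$

All hypotheses of Theorem 2 hold for sufficiently small $\gamma$. This proves Theorem 1. ∎
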